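# Minimal Decoherence of a Driven Qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the smallest error that any drive can leave on a qubit exposed to noise along all three axes. The noise is classical and Gaussian, with arbitrary strength and correlation time and with spectral tails $W_j/\omega^2$. For a strong field of root-mean-square strength $h$, we prove that the least infidelity accumulated in a time $T$ is asymptotically $KT/4h^2$, to all orders in the noise. The constant $K$ is exactly $9W$ for isotropic noise and exactly $W_x+W_y$ for planar noise. For any other anisotropy we locate it within a factor of 1.39. The isotropic value follows from a sharp sum rule for the sidebands of a driven qubit. Among periodic drives, the sum rule is saturated only by resonant circular driving with a Rabi-to-Larmor ratio of $(\sqrt6\mp\sqrt2)/2$. We apply the results to a spin qubit in hyperfine and phonon noise.

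## I. Introduction

A driving field changes the frequencies at which a qubit samples its environment. It can therefore protect the qubit, and it is natural to ask how much protection a field of given strength can provide.

Jing, Huang and Hu [1] calculated the decoherence rates of a qubit under a circularly polarized drive, with independent noises along three axes. They showed that sidebands of the drive enter the rates, and that decoherence may be either enhanced or suppressed. Their theory, like earlier ones [2], treats a single waveform at second order in the noise. They left strongly non-Markovian noise and hyperfine noise outside their calculation.

Filter functions [3] and Floquet theory [4] give second-order rates for general waveforms, and recent studies address anisotropic noise [5] and fourth-order corrections [6] for prescribed drives. Waveforms have also been optimized numerically under power or bandwidth constraints [7]. Limits that hold for a whole class of controls are known for pure dephasing under pulses [8] and for the relaxation of a flux-modulated qubit [9]. For three-axis noise, a static field combined with a rotating field is a standard remedy [10], and speed limits have been derived for cancelling *static* errors at first order [11,12]. The closest result is that of Balada Gaggioli [12], who proved that the shortest such cycle lasts $2\pi\sqrt5/h$. To our knowledge, the least decoherence attainable in *fluctuating* three-axis noise has not been determined, even at second order.

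Here we solve this problem for spectra with a Lorentzian tail. At second order we obtain a sharp bound on the rate of every periodic drive and identify all drives that attain it. We then remove the assumptions of periodicity and of weak noise, and prove matching lower and upper bounds on the exact infidelity at strong driving.

Section II contains the general theory, and Sec. III applies it to a spin qubit. Sections IV and V give a discussion and our conclusions. The longer proofs are in Appendices A–D.

## II. General theory

### A. Model Hamiltonian

With $\hbar=1$, we take

$$
H(t)=\tfrac12\,[\,b(t)+\xi(t)\,]\cdot\sigma ,\qquad \frac1T\int_0^T|b|^2dt\le h^2 . \tag{1}
$$

The deterministic field $b$ includes the Zeeman field and is otherwise arbitrary. The noise components $\xi_j$, $j=x,y,z$, are independent, centered, stationary Gaussian processes with

$$
\mathbb E\,\xi_j(t)\xi_j(0)=W_j\int\frac{d\omega}{2\pi}S(\omega)e^{-i\omega t}.
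$$

The strengths $W_j\ge0$ do not all vanish. The noise $n_j$ of Ref. [1] is $\xi_j/2$.

We measure the error of the propagator $U(T)$, relative to a target $U_0$, by the entanglement infidelity

$$
\varepsilon=1-\mathbb E\,\big|\tfrac12\operatorname{tr}U_0^\dagger U(T)\big|^2 .
$$

The average gate infidelity is $2\varepsilon/3$.

Without noise, the Bloch vector is rotated by $R(t)\in SO(3)$, where $\dot R=[b]_\times R$, $R(0)=I$, and $[b]_\times v=b\times v$. We write $r_j$ for the rows of $R$ and set $\mathcal W=\operatorname{diag}(\sqrt{W_j})$. The symbol $|\cdot|$ is the Euclidean or Frobenius norm, and an overbar is a time average.

### B. Decoherence in the Rotating Frame

In the frame that follows $R$, the noise produces a rotation $\varphi=\int_0^TR^{\mathsf T}\xi\,dt$ at first order. Thus $\varepsilon\approx\mathbb E|\varphi|^2/4$ for weak noise.

If $b$ is continuous and periodic, Floquet's theorem gives an absolutely convergent series $R=\sum_kR_ke^{i\omega_kt}$, whose frequencies have no accumulation point. The standard second-order result [3,4] is then $\varepsilon\approx\Gamma T/4$, with

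$$
\Gamma=\sum_k|\mathcal WR_k|^2S(\omega_k). \tag{2}
$$

The resonant circular drive is

$$
b=(\Omega\cos\omega_Zt,\ \Omega\sin\omega_Zt,\ \omega_Z),\qquad h^2=\omega_Z^2+\Omega^2 . \tag{3}
$$

It generates $R=R_z(\omega_Zt)R_x(\Omega t)$, so that

$$
\Gamma=W_zS(\Omega)+\frac{W_x+W_y}{2}\Big[S(\omega_Z)+\frac{S(\omega_Z+\Omega)+S(\omega_Z-\Omega)}2\Big]. \tag{4}
$$

For $W_x=W_y$, this is the combination $1/T_1'+2/T_2'$ of the resonant rates in Ref. [1].

For $S=1/\omega^2$ and $y=\Omega^2/\omega_Z^2\ne1$, Eq. (4) becomes $\Gamma=K_{\rm res}(y)/h^2$, where

$$
K_{\rm res}(y)=(1+y)\Big[\frac{W_z}{y}+\frac{W_x+W_y}{2}\Big(1+\frac{1+y}{(1-y)^2}\Big)\Big]. \tag{5}
$$

For isotropic noise, $W_j=W$, this reduces to

$$
K_{\rm res}(y)=W\Big[9+\frac{(y^2-4y+1)^2}{y(1-y)^2}\Big]. \tag{6}
$$

The minimum is $9W$, reached at $y=2\mp\sqrt3$. We next show that no other waveform does better.

### C. A Sum Rule for the Sidebands

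Define the sideband weights $p_k=|R_k|^2/3$, and let $h^2=\overline{|b|^2}$. Parseval's identity gives

$$
\sum_kp_k=1,\qquad \sum_kp_k\omega_k^2=\tfrac23h^2 .
$$

These two rules and the Cauchy–Schwarz inequality yield only $\Gamma\ge9W/2h^2$ for $S=1/\omega^2$. The missing factor of two comes from the fact that $R$ is a rotation matrix at every instant.

Let $F$ be any antiderivative of $R$. Split $M=FR^{\mathsf T}$ as $M=\Sigma+[a]_\times$, with $\Sigma$ symmetric. Then $\dot M=I-M[b]_\times$, and $\operatorname{adj}F=R^{\mathsf T}\operatorname{adj}M$. Hence

$$
\frac{d}{dt}\operatorname{tr}M=3+2a\cdot b,\qquad
2\frac{d}{dt}\det F=2\operatorname{tr}\operatorname{adj}M=(\operatorname{tr}M)^2-|\Sigma|^2+2|a|^2 .
$$

Since $|F|^2=|\Sigma|^2+2|a|^2$, for every real $s$ we obtain

$$
|F|^2+s^2|b|^2+\frac{d}{dt}\big(2\det F+2s\operatorname{tr}M\big)=6s+(\operatorname{tr}M)^2+|2a+sb|^2 . \tag{7}
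$$

This identity holds for every field, periodic or not. Whenever the total derivative averages to zero, the choice $s=3/\overline{|b|^2}$ gives

$$
\overline{|b|^2}\;\overline{|F|^2}\ge9 . \tag{8}
$$

**Theorem 1.** *Let $b\not\equiv0$ be continuous and periodic.*

*(a) The sideband weights satisfy*

$$
\Big(\sum_kp_k\omega_k^2\Big)\Big(\sum_k\frac{p_k}{\omega_k^2}\Big)\ge2 . \tag{9}
$$

*Thus $\Gamma\ge9W/h^2$ for isotropic noise with $S=1/\omega^2$. Equality holds if and only if, up to a rotation of the axes, $b$ is the drive (3) with*

$$
\Omega/\omega_Z=(\sqrt6\mp\sqrt2)/2 . \tag{10}
$$

*(b) If all the weight lies in a band $0<\omega_1\le|\omega|\le\omega_2$, then $\omega_2\ge3\omega_1$. The drive (3) with $\omega_Z=2\Omega$ attains this ratio.*

*Proof.* (a) Any weight at zero frequency makes the left side infinite. Otherwise $F=\sum_kR_ke^{i\omega_kt}/i\omega_k$ is bounded, and $\overline{|F|^2}=3\sum_kp_k/\omega_k^2$. Equation (8) then gives Eq. (9). The drives (10) attain equality by Eq. (6), and Appendix A shows that no others do.

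(b) Write $R=R_++R_+^*$, where $R_+$ contains the positive frequencies, and suppose $\omega_2<3\omega_1$. In the identity $RR^{\mathsf T}=I$, the term $R_+R_+^{\mathsf T}$ has only frequencies at or above $2\omega_1$. All other terms have frequencies at or below $\omega_2-\omega_1<2\omega_1$. Hence $R_+R_+^{\mathsf T}=0$.

A subspace of $\mathbb C^3$ on which the bilinear dot product vanishes has dimension at most one. So $R_+$ has rank at most one, and $R$ has rank at most two, which is impossible. Finally, for $\omega_Z=2\Omega$ the lines in Eq. (4) lie at $\Omega$, $2\Omega$ and $3\Omega$. ∎

### D. Decoherence to All Orders in the Noise

Equation (2) does not settle the problem at a fixed noise strength. The second-order Magnus term is typically of size $|\xi|^2T/h$, which is the same order in $1/h$ as the optimized first-order term. The perturbation series must also be controlled for every competing drive.

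We now assume only that

$$
S\text{ is even, continuous and strictly positive,}\qquad \lim_{|\omega|\to\infty}\omega^2S(\omega)=1 . \tag{11}
$$

This includes every finite positive sum of Lorentzians, suitably normalized. The low-frequency noise may be arbitrarily strong.

Call a square-integrable field on $[0,L]$ a *closed segment* if $F(t)=\int_0^tR\,dt'$ satisfies $\mathcal WF(L)=0$. Such a field cancels static noise at first order. Define

$$
K=\inf_{\text{closed segments}}\overline{|b|^2}\;\,\overline{|\mathcal WF|^2}, \tag{12}
$$

with averages taken over the segment. The product is invariant under a rescaling of time, and $K$ depends only on the $W_j$.

**Theorem 2.** *Assume Eq. (11), and let $0<\eta<1$. There are constants $h_0$ and $\ell_0$, depending only on $\eta$, $S$ and the $W_j$, such that the following hold for all $h\ge h_0$ and $T\ge\ell_0/h$.*

*(a) For every field obeying Eq. (1) and every target $U_0$,*

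$$
\varepsilon\ge\frac{1-\eta}{2}\Big\{1-\exp\Big[-(1-\eta)\frac{KT}{2h^2}\Big]\Big\}. \tag{13}
$$

*(b) Some field obeying Eq. (1) stores the qubit, $U_0=I$, with*

$$
\varepsilon\le(1+\eta)\frac{KT}{4h^2}. \tag{14}
$$

*(c) Label the axes so that $W_z$ is the smallest strength, and set $K_-=W_x+W_y+7W_z$. Then*

$$
K_-\le K\le\inf_yK_{\rm res}(y)\le1.39\,K_- . \tag{15}
$$

*In particular, $K=9W$ for isotropic noise, and $K=W_x+W_y$ when $W_z=0$. In these two cases the field in (b) can be chosen with $|b(t)|\le h$ at all times.*

Parts (a) and (b) give the minimal storage error,

$$
\varepsilon_{\min}=\frac{KT}{4h^2}\,[1+o(1)],\qquad h\to\infty,\quad hT\to\infty,\quad KT/h^2\to0 . \tag{16}
$$

Neither a weak-coupling nor a Markov approximation enters this result.

Part (a) is proved in Appendix C, by extracting independent Brownian bridges from the noise. Part (b) is proved in Appendix D. There a nearly optimal closed segment is run forward and then retraced, a symmetrization familiar from average Hamiltonian theory [13] and also used in Ref. [12].

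For part (c), let $F_j$ be the rows of $F$ on a closed segment. If $W_j>0$, then $F_j$ vanishes at both ends. Integrating $\frac{d}{dt}(F_j\cdot r_j)=1+F_j\cdot\dot r_j$ and using $|\dot r_j|\le|b|$ gives

$$
\overline{|b|^2}\;\overline{|F_j|^2}\ge1 .
$$

If $W_z>0$, all of $F$ vanishes at both ends, so Eq. (8) also applies. The decomposition

$$
|\mathcal WF|^2=W_z|F|^2+\sum_j(W_j-W_z)|F_j|^2
$$

then yields $K\ge9W_z+\sum_j(W_j-W_z)=K_-$.

Appendix B shows that $K\le K_{\rm res}(y)$, using segments whose amplitude is bounded. Next,

$$
K_{\rm res}(1/8)=9W_z+\tfrac{1089}{784}(W_x+W_y)\le1.39\,K_- .
$$

The two exact values follow from Eq. (6) and, for $W_z=0$, from the limit $y\to0$ in Eq. (5).

At equal strength per axis, noise along one, two and three axes thus costs $W$, $2W$ and $9W$. A constant field can rotate two noisy axes at full speed, but it leaves the third one fixed.

## III. Application to a driven spin qubit

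### A. Hyperfine Noise

At low field, the nuclear spins in a quantum dot are commonly modeled by an isotropic Gaussian Overhauser field [14]. Give each component the correlation function $\lambda^2e^{-|t|/\tau_c}$. Then

$$
S=\frac1{\omega^2+\tau_c^{-2}},\qquad W=\frac{2\lambda^2}{\tau_c}.
$$

For nuclear spins $\lambda\tau_c\gg1$, so the Bloch-Redfield description of the undriven spin fails. Theorem 2 holds for every value of $\lambda\tau_c$. In the regime of Eq. (16), the least average gate infidelity in this model is

$$
\frac23\,\varepsilon_{\min}=\frac{3\lambda^2T}{h^2\tau_c}\,[1+o(1)]. \tag{17}
$$

It is approached by long stretches of resonant circular driving at the ratio (10), joined by short connecting pieces and alternately retraced. No pulse sequence or shaped waveform of the same mean power improves the coefficient.

### B. Slow Noise Together with Phonon Noise

If the spectrum rises again at high frequency, a stronger drive eventually does harm. Consider the second-order rate (2) for isotropic noise with $W=1$ and

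$$
S=\alpha/\omega^2+\beta|\omega|^n,\qquad n\ge2 .
$$

If all sidebands could be placed at the minimum of $S$, the rate would be $3\min S$. Set $x^2=\sum_kp_k\omega_k^2$. Equation (9) and Jensen's inequality show that every periodic drive, of any strength, obeys

$$
\Gamma\ge3\Big(\frac{2\alpha}{x^2}+\beta x^n\Big)\ge2^{\,n/(n+2)}\cdot3\min_\omega S . \tag{18}
$$

For $n=2$ the bound is attained by the drive (10) with $x^4=2\alpha/\beta$. For the piezoelectric exponent $n=5$ used in Ref. [1], the unavoidable excess is at least a factor $2^{5/7}\approx1.64$.

Theorem 1(b) covers the case of a quiet window. Suppose an isotropic spectrum vanishes exactly for $0<\omega_1\le|\omega|\le\omega_2$. Then a continuous periodic drive can achieve $\Gamma=0$ if and only if $\omega_2\ge3\omega_1$.

## IV. Discussions

The family of waveforms (3) is not new [1,10]. Its member with a frequency ratio of 2 is the time-optimal cycle of Ref. [12], and by Eq. (6) it gives $325W/36\approx9.03\,W$. Our results show that this cycle is not exactly optimal for fluctuating noise, and that no control can improve on its second-order coefficient by more than about 0.3%. The new content is the bound over all drives, its equality case, and its validity to all orders in the noise.

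Theorem 2 has several limits of scope. It concerns classical Gaussian noise and open-loop control with a noiseless drive. The lower bound applies to any restricted set of controls, but the drive in part (b) reverses all three field components, so it requires three-axis control. We have not computed the threshold $h_0$, which depends on the noise.

Two questions remain open. We have no closed form for $K$ at intermediate anisotropy. Also, the bounds (13) and (14) no longer coincide once the error is of order one.

## V. Conclusion

We have passed from the decoherence rates of one drive to the least decoherence over all drives. For Gaussian noise with a Lorentzian tail, the minimal infidelity at strong driving is $KT/4h^2$, whatever the noise strength. For isotropic noise $K=9W$, twice the value allowed by the elementary sum rules. The optimum is built from resonant circular driving at the ratio $(\sqrt6\mp\sqrt2)/2$.

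## Appendix A: Equality in the sum rule

Choose units with $h^2=3/2$, so that $s=2$. If Eq. (9) is an equality, the two squares in Eq. (7) have zero mean. They are continuous and almost periodic, so they vanish identically.

Thus $\operatorname{tr}M=0$ and $b=-a$. With $A=[a]_\times$ we have $\dot M=I+MA$, whose trace gives $|a|^2=3/2$. For traceless $\Sigma$ one has $\Sigma A+A\Sigma=-[\Sigma a]_\times$. Writing $v=\Sigma a$, we find

$$
\dot a=-\tfrac12v,\qquad \dot\Sigma=I+A^2+\tfrac12[\Sigma,A],\qquad \dot v=a-\tfrac12a\times v-\tfrac12\Sigma v .
$$

Successive differentiation of $|a|^2=3/2$ gives

$$
a\cdot v=0,\qquad |v|=|a|,\qquad v\cdot\Sigma v=0 .
$$

Introduce the frame $e_1=a/|a|$, $e_2=v/|a|$, $e_3=e_1\times e_2$. Then $\Sigma e_1=e_2$ and $\Sigma e_2=e_1+ce_3$ for some continuous $c(t)$, and

$$
\dot e_1=-\tfrac12e_2,\qquad \dot e_2=\tfrac12\big[e_1-(|a|+c)e_3\big].
$$

One more derivative gives

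$$
0=\frac{d}{dt}(v\cdot\Sigma v)=|a|^2\big[1-c(|a|+c)\big]+|a|^2\big[1-|a|^2+|a|c\big].
$$

Hence $c^2=1/2$, and $c$ is constant.

The frame therefore rotates about the fixed vector $u=-\frac12[(|a|+c)e_1+e_3]$, and $b=-|a|e_1$ precesses about $u$ at the frequency $|u|$. Because

$$
|u|^2=\tfrac12|a|(|a|+c)=b\cdot u,
$$

the static component of $b$ equals the precession frequency. This is the resonant drive (3). The ratio of its transverse and static components is $1/(|a|+c)=\sqrt2/(\sqrt3\pm1)$, which is Eq. (10).

## Appendix B: Closed segments

**Steering.** *For any $R_0,R_1\in SO(3)$ and any real $3\times3$ matrix $\Delta$, some field with $|b|\le1$ takes $R$ from $R_0$ to $R_1$, with $\int R\,dt=\Delta$, in a time at most $C(1+|\Delta|)$. The constant $C$ is absolute.*

To see this, travel at unit speed from $R_0$ through the 24 rotations of a cube and on to $R_1$. The trip takes at most $25\pi$ and contributes some $\Delta_0$ to the integral.

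The four cube rotations that send the coordinate vector $e_k$ to $\pm e_j$ have mean $\pm e_je_k^{\mathsf T}$. So $\Delta-\Delta_0$ is a nonnegative combination of cube rotations, with total weight equal to the sum of the absolute values of its entries. Pause at each cube rotation, with $b=0$, for the corresponding time.

**Upper bound on $K$.** Take the drive (3) with $h=1$ and $y\ne1$. The zero-mean antiderivative $F_*$ of its rotation matrix is bounded, and $\overline{|\mathcal WF_*|^2}=K_{\rm res}(y)$.

Steer from $(R,F)=(I,0)$ to $(I,F_*(0))$, follow the drive for a long time, and then steer to $F=0$. The two steering times are bounded independently of the middle stretch. We obtain closed segments with $|b|\le1$ and $\overline{|\mathcal WF|^2}\to K_{\rm res}(y)$. Hence $K\le K_{\rm res}(y)$.

**Open segments.** *Let $B$ be any square-integrable field on an interval of length $\delta$, and let $F$ be any antiderivative of its rotation matrix. For every $h>0$,*

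$$
\int|\mathcal WF|^2dt\ge\frac{2K\delta}{h^2}-\frac{K}{h^4}\int|B|^2dt-\frac{C}{h^3}, \tag{B1}
$$

*where $C$ depends only on the $W_j$.*

By rescaling time we may set $h=1$. If $|\mathcal WF|^2>2K$ throughout the interval, there is nothing to prove. Otherwise let $t_1$ and $t_2$ be the first and last times at which $|\mathcal WF|^2\le2K$. Outside $[t_1,t_2]$ the integrand already exceeds $2K$.

Extend the motion on $[t_1,t_2]$ to a closed segment by steering at both ends. Only rows with $W_j>0$ have to be matched, and these are bounded at $t_1$ and $t_2$. The added pieces therefore contribute at most $C$ to $\int(|\mathcal WF|^2+K|B|^2)\,dt$.

The closed segment has length $L\ge t_2-t_1$. By Eq. (12) and the inequality of arithmetic and geometric means, the same integral over it is at least $2KL$. This proves Eq. (B1).

## Appendix C: Derivation of the lower bound

Fix a small $\eta'>0$ and a large $\ell$. For $hT\ge\ell$, divide $[0,T]$ into $N=\lfloor hT/\ell\rfloor$ equal blocks. Their length $\delta$ lies between $\ell/h$ and $2\ell/h$. Constants $C$ below are independent of $b$, $T$, $h$ and $\ell$.

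**1. Splitting the noise.** By Eq. (11), there is a $\kappa$ such that $S(\omega)\ge(1-\eta')/(\omega^2+\kappa^2)$ for all $\omega$. For real $f\in L^2[0,T]$,

$$
\int\frac{d\omega}{2\pi}\frac{|\hat f|^2}{\omega^2+\kappa^2}=\sup_{u\in H^1(\mathbb R)}\int\big(2fu-\dot u^2-\kappa^2u^2\big)\,dt .
$$

Restrict the supremum to functions that vanish outside $[0,T]$ and at all block ends. For these, $\int u^2\le(\delta/\pi)^2\int\dot u^2$. The right side is therefore at least

$$
\frac{(f,Gf)}{1+\kappa^2\delta^2/\pi^2},
$$

where $G$ is the Dirichlet Green's function of $-d^2/dt^2$ on the blocks. This $G$ is the covariance of independent standard Brownian bridges, one on each block.

For large $h$, the covariance of $\xi_j$ thus dominates $DW_jG$, with $D=1-2\eta'$. Consequently $\xi=\beta+\zeta$ in law. Here $\beta_j$ consists of independent bridges with diffusion constant $DW_j$, and $\zeta$ is a centered Gaussian element of $L^2$ that is independent of $\beta$. It satisfies

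$$
\mathbb E\int_0^T|\zeta|^2dt\le T\,\mathbb E|\xi(0)|^2 .
$$

**2. One block.** Condition on $\zeta$, and treat $B=b+\zeta$ as the drive. The blocks are then independent, so the averaged Bloch matrix factorizes as $\Lambda=\Lambda_N\cdots\Lambda_1$.

On a given block, let $R$ be the rotation generated by $B$. Then $\Lambda_k=R\,\mathbb EQ$ at the end of the block, where $\dot Q=[R^{\mathsf T}\beta]_\times Q$ and initially $Q=I$.

Expand $Q$ through third order, and let $m=\int|\beta|\,dt$. The odd terms have zero mean. The remainder has operator norm at most $m^4/24$, and $\mathbb Em^4\le C\delta^6$. The mean second-order term has norm at most $C\delta^3$, and its trace is $-\mathbb E|\varphi_k|^2$, with $\varphi_k=\int R^{\mathsf T}\beta\,dt$.

For small $\delta$, and uniformly in $B$, it follows that

$$
0<\det\Lambda_k\le\exp\big(-\mathbb E|\varphi_k|^2+C\delta^6\big). \tag{C1}
$$

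The bridge covariance gives $\mathbb E|\varphi_k|^2=D\int|\mathcal WF|^2dt$, where $F$ is the antiderivative of $R$ with zero mean on the block.

**3. Summing the blocks.** By Markov's inequality, for large $h$ the event $\int_0^T|\zeta|^2dt\le\eta'^2h^2T$ has probability at least $1-\eta'$. On this event, $\int_0^T|B|^2dt\le(1+\eta')^2h^2T$. Equations (B1) and (C1) then give

$$
-\ln\det\Lambda\ge\frac{KT}{h^2}\Big\{D\big[2-(1+\eta')^2\big]-\frac{C}{\ell}-\frac{C\ell^5}{h^3}\Big\}. \tag{C2}
$$

Choose first $\eta'\le\eta$ small, then $\ell$ large, and then $h_0$ large. The expression in braces is then at least $1-\eta$.

**4. From determinant to fidelity.** Since $\det\Lambda>0$, we can write $\Lambda=O_1\operatorname{diag}(s_1,s_2,s_3)O_2$ with $O_1,O_2\in SO(3)$ and $s_j>0$. The diagonal factor is itself an average of rotations. The mean squares of their quaternion components are

$$
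P_0=\tfrac14\Big(1+\sum_is_i\Big),\qquad P_j=\tfrac14\Big(1+2s_j-\sum_is_i\Big).
$$

These numbers are therefore nonnegative, and they sum to one. The conditional fidelity to any target rotation $O$ is $(1+\operatorname{tr}O^{\mathsf T}\Lambda)/4\le P_0$.

Put $w=2P_0-1$, so that $s_j=w+2P_j$. If $w>0$, then

$$
\det\Lambda=\prod_j(w+2P_j)\ge w^2\Big(w+2\sum_jP_j\Big)=w^2 .
$$

Whatever the sign of $w$, the conditional infidelity is thus at least $(1-\sqrt{\det\Lambda})/2$. Inserting Eq. (C2) and averaging over $\zeta$ proves Eq. (13).

## Appendix D: Derivation of the upper bound

**1. The drive.** Fix $\eta'>0$. Choose a closed segment on $[0,L/2]$ with

$$
\overline{|b|^2}\le1,\qquad J\equiv\overline{|\mathcal WF|^2}\le(1+\eta')K .
$$

Extend it by $b(L-t)=-b(t)$. Then

$$
R(L-t)=R(t),\qquad \mathcal WF(L-t)=-\mathcal WF(t). \tag{D1}
$$

Rescale this cycle to the duration $\tau=T/\lfloor hT/L\rfloor$ and repeat it up to time $T$. The field is multiplied by $L/\tau\le h$, so Eq. (1) holds. In the two exactly solved cases we use the segments of Appendix B, and then $|b(t)|\le h$.

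After rescaling, $\overline{|\mathcal WF|^2}=J\tau^2/L^2$. Constants $C$ below depend on the cycle, the noise and $\eta'$, but not on $T$ or $h$.

**2. An exact variance bound.** We have $b(T-t)=-b(t)$, and $-\xi(T-t)$ has the same law as $\xi(t)$. Hence $U=U(T)$ and $U^\dagger$ have the same law. Writing $U=q_0-iq\cdot\sigma$, we get $\mathbb Eq=0$. With $\|X\|^2=\frac12\operatorname{tr}X^\dagger X$,

$$
\varepsilon=1-\mathbb Eq_0^2\le1-(\mathbb Eq_0)^2=\mathbb E\|U-\mathbb EU\|^2 .
$$

We now use the Gaussian Poincaré inequality [15]. If $\xi$ is a Gaussian element of a Hilbert space with covariance $\mathcal C$, and $f$ is continuously differentiable with bounded gradient, then $\operatorname{Var}f\le\mathbb E(\nabla f,\mathcal C\nabla f)$.

Let $\tilde R$ be the rotation generated by the full field $b+\xi$, with rows $\tilde r_j$. Then $\delta U/\delta\xi_j(t)=-\frac i2U\,\tilde r_j(t)\cdot\sigma$. Applying the inequality to the four components of $U$ gives

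$$
4\varepsilon\le\mathbb E\,\mathcal N(\mathcal W\tilde R)^2,\qquad \mathcal N(X)^2\equiv\int\frac{d\omega}{2\pi}S(\omega)|\hat X(\omega)|^2 . \tag{D2}
$$

All functions are extended by zero outside $[0,T]$.

**3. One cycle.** On the cycle starting at $t_k=k\tau$, write $\tilde R(t)=R(t)Q(t)\tilde R(t_k)$. Here $\dot Q=[R^{\mathsf T}\xi]_\times Q$ and $Q(t_k)=I$. With $m_k=\int_{\rm cycle}|\xi|\,dt$,

$$
Q-I=O(m_k),\qquad Q(t)=I+\int_{t_k}^t[R^{\mathsf T}\xi]_\times dt'+O(m_k^2).
$$

Let $Z$ be the step function equal to the mean of $\mathcal W\tilde R$ on each cycle. Since $\mathcal WF$ vanishes at both ends of a cycle, integration by parts gives

$$
Z=-\frac1\tau\int_{\rm cycle}\mathcal WF\,[R^{\mathsf T}\xi]_\times dt\ \tilde R(t_k)+O(m_k^2).
$$

By Eq. (D1), the integral vanishes when $\xi$ is constant. We may therefore replace $\xi(t)$ in it by $\xi(t)-\xi(t_k)$.

Equation (11) implies $\mathbb E|\xi(t)-\xi(0)|^2\le C|t|$. Also, $|\mathcal WF|\le C\tau$ and $\mathbb Em_k^4\le C\tau^4$. For $\tau\le1$ we conclude that

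$$
\mathbb E|Z|^2\le C\tau^3 .
$$

Now write $\mathcal W\tilde R=Z+\dot Y$, where $Y$ vanishes at all cycle ends. On each cycle $Y=Y_0+Y_1$, with

$$
Y_0=\mathcal WF\,\tilde R(t_k),\qquad |Y_1|\le C\tau m_k .
$$

By Eq. (D1), $Y_0$ has zero mean on each cycle. Thus $Y_0=\dot Y_2$, where $Y_2$ vanishes at the cycle ends and $|Y_2|\le C\tau^2$.

**4. Summing the cycles.** Equation (11) gives three bounds:

$$
S\le C,\qquad \omega^2S\le C,\qquad \omega^2S\le1+\eta'+C/\omega^2 .
$$

Apply them to $Z$, $Y_1$ and $Y_0$, respectively. Parseval's identity yields

$$
\mathbb E\,\mathcal N(Z)^2\le CT\tau^3,\qquad
\mathbb E\,\mathcal N(\dot Y_1)^2\le CT\tau^4,\qquad
\mathcal N(\dot Y_0)^2\le(1+\eta')\frac{JT\tau^2}{L^2}+CT\tau^4 .
$$

Equation (D2) and the triangle inequality then give

$$
2\sqrt{\varepsilon}\le\sqrt T\Big[\sqrt{(1+\eta')J}\;\frac{\tau}{L}+C\tau^{3/2}\Big].
$$

For large $hT$ we have $\tau/L\le(1+\eta')/h$. With $L$ fixed, the second term is smaller than the first by a factor $O(h^{-1/2})$, uniformly in $T$. Taking $\eta'$ small, and then $\ell_0$ and $h_0$ large, proves Eq. (14).
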